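\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{m-1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dn}{\partial_\nu}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\DL}{\mathrm{DL}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\title{Determining the Spectral Target Signature of a Thin Surface:\\
A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the recovery, from far field data at one frequency, of the
eigenvalues that Cakoni, Lee, Monk and Zhang attach to a screen with second
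order jump conditions. Their main theorem says that the Herglotz functions of
approximate solutions to a modified far field equation can be kept bounded away
from the eigenvalues and blow up at the eigenvalues. We give a short argument
based on one a priori estimate and one density lemma. It proves the blow-up
statement without their additional invertibility assumption. It also shows that
the boundedness statement is false in the norm in which it was stated, and even
in $H^1$, because of the condition at the edge of the screen. We prove
boundedness in $H^s$ for every $s<1$, which is optimal, and we give a computable
norm in which both statements hold.
\end{abstract}

\section{Introduction}

To monitor a thin layer of material by means of waves, it is often enough to
extract from the measurements a few numbers that react to changes in the
material. This paper concerns the justification of one such target signature.
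The layer is modeled by an open surface $\Gamma\subset\R^m$, $m=2,3$, and an
incident field $u^i$ produces a total field $u=u^i+u^s$, with $u^s$ radiating,
such that
\begin{equation}\label{screen}
\left\{\begin{aligned}
&\Delta u+k^2u=0 &&\text{in }\R^m\setminus\overline\Gamma,\\
&[u]=\alpha\av{\dn u},\qquad [\dn u]=L\av{u} &&\text{on }\Gamma,\\
&u=0 &&\text{on }\partial\Gamma .
\end{aligned}\right.
\end{equation}
Here $[u]=u^+-u^-$, $\av u=(u^++u^-)/2$ and
$L=-\nabla_\Gamma\cdot\mu\nabla_\Gamma+k^2\beta$.

Cakoni, Lee, Monk and Zhang \cite{CLMZ} complete $\Gamma$ to the boundary of a
domain $D$. From the measured far field operator they subtract that of an
artificial obstacle $D$ whose boundary condition contains a parameter $\lambda$.
The difference $\cF$ is linked to an eigenvalue problem in $D$; both are
recalled in Section~\ref{sec:mod}. Let $\Phi_z=\Phi(\cdot,z)$ be the radiating
fundamental solution with source $z\in D$, and let $\Phi_\infty(\cdot,z)$ be its
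far field pattern. Set
\[
v_g(x)=\int_{\Sp}e^{ikx\cdot d}g(d)\,ds(d),\qquad
\|v\|_{V(D)}^2=\|v\|_{H^1(D)}^2+\|\nabla_\Gamma v\|_{L^2(\Gamma)}^2 .
\]
The main theorem of \cite{CLMZ} (Theorem 5.5; we refer throughout to the arXiv
version) is about sequences $g_n\in L^2(\Sp)$ with
\begin{equation}\label{ffe}
\|\cF g_n-\Phi_\infty(\cdot,z)\|_{L^2(\Sp)}\to0 ,
\end{equation}
and it makes two assertions.
\begin{itemize}
\item[(A)] If $\lambda$ is not an eigenvalue, then for each $z\in D$ some such
sequence has $\|v_{g_n}\|_{V(D)}$ bounded.
\item[(B)] If $\lambda$ is an eigenvalue and $L-4/\alpha$ is invertible, then no
such sequence has $\|v_{g_n}\|_{V(D)}$ bounded, unless $z$ lies in a nowhere
dense set.
\end{itemize}

We prove (B) in full, without the invertibility assumption. \emph{We do not
prove (A) as stated, because it is false}: for every $\lambda$ and $z$,
\eqref{ffe} forces $\|v_{g_n}\|_{H^1(D)}\to\infty$ (Theorem~\ref{thm:edge}). The
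reason is that the total fields vanish at the edge of the screen and the point
source does not. The required correction is small. Assertion (A) holds in
$H^s(D)$ for every $s<1$, and both (A) and (B) hold for a computable norm $N(g)$
that lies between these norms and that of $H^1(D)$ (Theorem~\ref{thm:main}).

Modified far field operators were introduced in \cite{CCMM} and adapted to
screens by Cakoni, Monk and Zhang \cite{CMZ}; see \cite{CM} for Maxwell's
equations. The proof in \cite{CLMZ} follows that of \cite{CMZ} and converts each
interior solution into an incident field by a layer potential ansatz. In
\cite{CLMZ} this requires solving a system on $\Gamma$ for the densities (hence
the invertibility assumption), mapping properties of the potentials in $V(D)$,
and the density of Herglotz functions in $V(D)$. We never construct an incident
field. The Cauchy data of the artificial total field that are left free by its
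boundary condition form a dense set, and we approximate these data directly.

Several ingredients are borrowed. Using the artificial total field as data for a
transmission problem comes from \cite{CMZ,CLMZ}. Measuring $g$ by the size of
these data is in the spirit of the generalized linear sampling method
\cite{AH,ACH,CMZ}. Combining a Fredholm solvability condition with analyticity
in $z$ goes back to \cite{CCH}, and the density lemma is proved by the customary
duality argument. No result of \cite{CLMZ} is used.

Section~\ref{sec:form} sets up the scattering problem, and
Section~\ref{sec:mod} introduces $\cF$ and the interior problem.
Section~\ref{sec:det} contains the two lemmas, the main theorem and the disproof
of (A).

\section{Formulation of the Scattering Problem}\label{sec:form}

Let $D$ be a bounded Lipschitz domain with outward normal $\nu$ and connected
exterior $D^e=\R^m\setminus\overline D$. The superscripts $+$ and $-$ denote
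traces from $D^e$ and $D$. The screen $\Gamma$ is a smooth open part of
$\partial D$ with nonempty boundary, and $\Gamma$ and
$\Sigma=\partial D\setminus\overline\Gamma$ form a Lipschitz dissection of
$\partial D$. We assume that $k>0$, that $\alpha$ is real with
$\alpha^{\pm1}\in L^\infty(\Gamma)$, that $\beta\in L^\infty(\Gamma)$ with
$\Im\beta\le0$, and that $\mu$ is real, bounded, symmetric and uniformly
positive definite. This is the setting of \cite{CLMZ}, where the connectedness
of $D^e$ is implicit in the use of Rellich's lemma.

All pairings $(\cdot,\cdot)$ are \emph{bilinear} extensions of the surface
integral, taken over $\partial D$ unless a subscript is shown. Thus
$L:H^1_0(\Gamma)\to H^{-1}(\Gamma)$ is symmetric. We fix a ball
$B\supset\overline D$ and use the following standard facts.

\medskip\noindent
(S1) \emph{Sobolev spaces} \cite[Chapter 3]{McLean}. For $s=\pm1/2$, the space
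$H^s(\Gamma)$ consists of restrictions from $H^s(\partial D)$. Its dual
$\tilde H^{-s}(\Gamma)$ consists of the elements of $H^{-s}(\partial D)$
supported in $\overline\Gamma$. The embeddings
$H^1_0(\Gamma)\subset\tilde H^{1/2}(\Gamma)\subset H^{1/2}(\Gamma)$ are
continuous and dense. Extension by zero is bounded from $H^{1/2}(\Gamma)$ to
$H^t(\partial D)$ for $t<1/2$. The same holds for $\Sigma$. In particular, if
$\varphi\in H^{1/2}(\partial D)$ and $\varphi|_\Gamma\in H^1_0(\Gamma)$, then
$\one_\Gamma\varphi\in\tilde H^{1/2}(\Gamma)$ and
$\one_\Sigma\varphi\in\tilde H^{1/2}(\Sigma)$.

\medskip\noindent
(S2) \emph{Radiating solutions} \cite{CC,CK}. The exterior Dirichlet-to-Neumann
map $\Lambda$ of $\partial B$ satisfies $\Im(\Lambda f,\bar f)_{\partial B}>0$
for $f\ne0$, and $-\Lambda$ is a compact perturbation of a nonnegative operator.
The radiating solutions $q$ of the Helmholtz equation in $D^e$ form a closed
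subspace of $H^1(B\setminus\overline D)$. On it, the Cauchy data in
$H^{1/2}(\partial D)\times H^{-1/2}(\partial D)$ and the far field pattern
$q_\infty\in L^2(\Sp)$ depend continuously on $q$, and $q_\infty=0$ implies
$q=0$. If $w-v_g$ is a radiating solution, then, with a constant $c_m\neq0$,
\begin{equation}\label{recip}
(\dn w,q)-(\dn q,w)=c_m\int_{\Sp}g(d)\,q_\infty(-d)\,ds(d).
\end{equation}

\noindent
(S3) \emph{Layer potentials} \cite{Costabel,McLean}. For
$\sigma\in H^{-1/2}(\partial D)$ and $\tau\in H^{1/2}(\partial D)$, the function
$Q(z)=\SL\sigma(z)+\DL\tau(z):=(\sigma,\Phi_z)+(\dn\Phi_z,\tau)$ is an $H^1$
solution of the Helmholtz equation in $D$ and a radiating solution in $D^e$,
with $[Q]=\tau$ and $[\dn Q]=-\sigma$. The maps
$\SL:H^{-1/2}(\partial D)\to H^1(D)$ and $\DL:H^{s-1/2}(\partial D)\to H^s(D)$,
$1/2<s\le1$, are bounded. If $w-v_g$ is a radiating solution, then
\begin{equation}\label{rep}
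v_g=\SL\,\dn w-\DL\,w\qquad\text{in }D .
\end{equation}

The natural spaces for \eqref{screen} are
\[
X=\{U\in H^1(B\setminus\partial D):\av U|_\Gamma\in H^1_0(\Gamma)\},\qquad
X_0=\{U\in X:[U]=0\text{ on }\Sigma\},
\]
with $\|U\|_X^2=\|U\|_{H^1(B\setminus\partial D)}^2+\|\av U\|_{H^1(\Gamma)}^2$.
On $X$ we consider the bounded form
\[
\cA(U,\varphi)=\int_{B\setminus\partial D}(\nabla U\cdot\nabla\varphi-k^2U\varphi)
-(\Lambda U,\varphi)_{\partial B}+(L\av U,\av\varphi)_\Gamma
+\int_\Gamma\alpha^{-1}[U][\varphi].
\]
If $U\in X$ solves the Helmholtz equation off $\partial D$ and is radiating,
then Green's formula and (S1) give, for all $\varphi\in X_0$,
\begin{equation}\label{green}
\cA(U,\varphi)=\big(L\av U-[\dn U],\av\varphi\big)_\Gamma
+\big(\alpha^{-1}[U]-\av{\dn U},[\varphi]\big)_\Gamma
-\big([\dn U],\varphi\big)_\Sigma .
\end{equation}

\begin{lemma}\label{lem:iso}
The form $\cA$ defines an isomorphism from $X_0$ onto its dual.
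\end{lemma}

\begin{proof}
The form $\cA(U,\bar\varphi)$ is coercive up to a compact perturbation, so it
suffices to prove injectivity. If $U\in X_0$ and $\cA(U,\cdot)=0$, then $U$
extends to a radiating solution in $\R^m\setminus\overline\Gamma$, and
$0=\Im\cA(U,\bar U)\le-\Im(\Lambda U,\bar U)_{\partial B}$. Hence $U$ vanishes
on $\partial B$, then outside $B$, and then everywhere by analyticity.
\end{proof}

The variational form of \eqref{screen} is
$\cA(u,\varphi)=(\partial_ru^i-\Lambda u^i,\varphi)_{\partial B}$ for all
$\varphi\in X_0$, so \eqref{screen} has exactly one solution in $X_0$. The
solution space of \cite{CLMZ} is contained in $X_0$, so we are working with the
same far field data. We write $u_g$ for the solution with $u^i=v_g$.

\section{The Modified Far Field Operator and the Interior Problem}\label{sec:mod}

As in \cite{CLMZ}, we take $\Im\lambda\ge0$ from now on. For
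$\xi\in H^{1/2}(\Gamma)$ and $\eta\in H^{-1/2}(\Sigma)$ there is a unique
radiating solution $q$ in $D^e$ with
\begin{equation}\label{mixed}
q=\xi\ \text{ on }\Gamma,\qquad(\dn+\lambda)q=\eta\ \text{ on }\Sigma,
\end{equation}
and it depends continuously on $(\xi,\eta)$. Indeed, the variational form is
again coercive up to a compact perturbation, and zero data give
$\Im(\Lambda q,\bar q)_{\partial B}=-\Im\lambda\,\|q\|_{L^2(\Sigma)}^2\le0$.

The artificial total field $w_g$ is the solution in $D^e$ for which $w_g-v_g$ is
radiating, $w_g=0$ on $\Gamma$ and $(\dn+\lambda)w_g=0$ on $\Sigma$. The
\emph{modified far field operator} $\cF$ maps $g$ to the far field pattern of
the radiating solution
\[
p_g=u_g-w_g\qquad\text{in }D^e .
\]
We measure $g$ by
\[
N(g)=\|\dn w_g\|_{H^{-1/2}(\partial D)}+\|w_g\|_{H^{1/2}(\Sigma)},
\]
which can be computed without knowing $\alpha$, $\beta$ or $\mu$. The
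well-posedness of \eqref{mixed} gives
\begin{equation}\label{upper}
N(g)\le\|\dn w_g\|_{H^{-1/2}(\partial D)}+\|w_g\|_{H^{1/2}(\partial D)}
\le C\|v_g\|_{H^1(D)}\le C\|v_g\|_{V(D)} .
\end{equation}
Conversely, since $w_g=0$ on $\Gamma$, (S1) bounds
$\|w_g\|_{H^{s-1/2}(\partial D)}$ by $C_sN(g)$ for $s<1$. Hence, by \eqref{rep},
\begin{equation}\label{lower}
\|v_g\|_{H^s(D)}\le C_sN(g)\qquad\text{for every }s<1 .
\end{equation}

\begin{definition}
Let $h\in H^1(D)$ solve the Helmholtz equation, and let $p$ be a radiating
solution in $D^e$. The pair $(h,p)$ is \emph{admissible} if
$(h+p)|_\Gamma\in H^1_0(\Gamma)$ and
\begin{equation}\label{adm}
\dn h+\alpha^{-1}(h-p)+\tfrac14L(h+p)=0\ \text{ on }\Gamma,\qquad
(\dn+\lambda)(h-p)=0\ \text{ on }\Sigma .
\end{equation}
We regard it as an element of $X$, and we define its \emph{data} by
\[
a=2\alpha^{-1}(p-h)-\dn(p+h)\in H^{-1/2}(\Gamma),\qquad
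b=h-p\in H^{1/2}(\Sigma).
\]
The number $\lambda$ is an \emph{eigenvalue} if $(e,0)$ is admissible for some
$e\ne0$.
\end{definition}

With $p=0$, \eqref{adm} is exactly the eigenvalue problem of \cite{CLMZ}. The
definition is designed so that
\begin{equation}\label{pair}
(u_g|_D,\,p_g)\ \text{ is admissible, with data }\
a=\dn w_g|_\Gamma,\quad b=w_g|_\Sigma .
\end{equation}
Indeed, on $\Gamma$ we have $p_g=u_g^+$, and the first equation in \eqref{adm}
is the identity $\dn u_g^-=\av{\dn u_g}-\frac12[\dn u_g]$ combined with
\eqref{screen}. Likewise $a=2\av{\dn u_g}-\dn p_g-\dn u_g^-=\dn w_g$. On
$\Sigma$, the Cauchy data of $u_g^--p_g$ are those of $w_g$.

For given $p$, \eqref{adm} is a boundary value problem for $h$. On
$V_0(D)=\{\varphi\in H^1(D):\varphi|_\Gamma\in H^1_0(\Gamma)\}$, with the norm
of $V(D)$, define the symmetric form
\[
\cB(h,\varphi)=\int_D(\nabla h\cdot\nabla\varphi-k^2h\varphi)
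+\tfrac14(Lh,\varphi)_\Gamma+\int_\Gamma\alpha^{-1}h\varphi
+\lambda\int_\Sigma h\varphi .
\]
Let $E:H^{1/2}(\Gamma)\to H^1(D)$ be a bounded right inverse of the trace on
$\Gamma$. By Green's formula, $(h,p)$ is admissible if and only if
$h_0=h+E(p|_\Gamma)$ belongs to $V_0(D)$ and
\begin{equation}\label{weak}
\cB(h_0,\varphi)=\ell(p|_\Gamma,\varphi)+\big((\dn+\lambda)p,\varphi\big)_\Sigma
\qquad\text{for all }\varphi\in V_0(D),
\end{equation}
where
\[
\ell(f,\varphi)=\int_D(\nabla Ef\cdot\nabla\varphi-k^2\varphi\,Ef)
+2\int_\Gamma\alpha^{-1}f\varphi+\lambda\int_\Sigma\varphi\,Ef .
\]
All we need to know about $\ell$ is that it is bounded on
$H^{1/2}(\Gamma)\times V_0(D)$. The form $\cB(h,\bar\varphi)$ is coercive up to
a compact perturbation. Therefore \eqref{weak} is solvable for every $p$ when
$\lambda$ is not an eigenvalue.

\section{Recovery of the Eigenvalues from Far Field Data}\label{sec:det}

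We first show that an admissible pair is controlled by its data, and then that
any data can be approximated by those in \eqref{pair}. Both lemmas hold whether
or not $\lambda$ is an eigenvalue.

\begin{lemma}\label{lem:est}
Every admissible pair satisfies
\[
\|(h,p)\|_X\le C\big(\|a\|_{H^{-1/2}(\Gamma)}+\|b\|_{H^{1/2}(\Sigma)}\big).
\]
In particular, if \eqref{ffe} holds and $N(g_n)$ is bounded, then
$(u_{g_n}|_D,p_{g_n})$ is bounded in $X$ and $p_{g_n}\rightharpoonup\Phi_z$ in
$H^1(B\setminus\overline D)$.
\end{lemma}

\begin{proof}
Put $U=(h,p)$. By \eqref{adm} we have $L\av U-[\dn U]=a$ and
$\alpha^{-1}[U]-\av{\dn U}=a/2$ on $\Gamma$, while $[U]=-b$ and
$[\dn U]=\lambda b$ on $\Sigma$. So \eqref{green} reads
\[
\cA(U,\varphi)=(a,\varphi^+)_\Gamma-\lambda(b,\varphi)_\Sigma
\qquad\text{for all }\varphi\in X_0 ,
\]
where $\|\varphi^+\|_{\tilde H^{1/2}(\Gamma)}\le C\|\varphi\|_X$ by (S1). Extend
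$b$ boundedly to $\tilde b\in H^{1/2}(\partial D)$, and lift the traces
$W^\pm=\mp\tilde b/2$ boundedly to $W\in H^1(B\setminus\partial D)$. Since
$\av W=0$, we have $\|W\|_X\le C\|b\|_{H^{1/2}(\Sigma)}$ and $U-W\in X_0$.
Lemma~\ref{lem:iso}, applied to $U-W$, gives the estimate.

The boundedness in the last assertion now follows from \eqref{pair}. Every weak
limit point of $p_{g_n}$ has far field pattern $\Phi_\infty(\cdot,z)$, so it
equals $\Phi_z$ by (S2).
\end{proof}

\begin{lemma}\label{lem:dense}
The pairs $((\dn+\lambda)w_g,\,w_g)$, $g\in L^2(\Sp)$, are dense in
$\tilde H^{-1/2}(\Gamma)\times\tilde H^{1/2}(\Sigma)$, and hence in
$\tilde H^{-1/2}(\Gamma)\times H^{1/2}(\Sigma)$.
\end{lemma}

\begin{proof}
Suppose that $\xi\in H^{1/2}(\Gamma)$ and $\eta\in H^{-1/2}(\Sigma)$ satisfy
$((\dn+\lambda)w_g,\xi)_\Gamma-(\eta,w_g)_\Sigma=0$ for all $g$, and let $q$
solve \eqref{mixed}. Then
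\[
0=((\dn+\lambda)w_g,q)-((\dn+\lambda)q,w_g)=(\dn w_g,q)-(\dn q,w_g)
\qquad\text{for all }g .
\]
By \eqref{recip}, $q_\infty=0$. Hence $q=0$, and so $\xi=0$ and $\eta=0$.
\end{proof}

We can now prove the criterion for the eigenvalues.

\begin{theorem}\label{thm:main}
Let $\Im\lambda\ge0$.
\begin{enumerate}
\item[(i)] If $\lambda$ is not an eigenvalue, then for every $z\in D$ there is a
sequence satisfying \eqref{ffe} with $N(g_n)$ bounded. In particular,
$\|v_{g_n}\|_{H^s(D)}$ is bounded for every $s<1$.
\item[(ii)] If $\lambda$ is an eigenvalue, then there is a nowhere dense set
$Z\subset D$ such that, for $z\in D\setminus Z$, every sequence satisfying
\eqref{ffe} has $N(g_n)\to\infty$. In particular,
$\|v_{g_n}\|_{V(D)}\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
The last sentence of each part follows from \eqref{lower} and \eqref{upper},
respectively.

(i) Solving \eqref{weak} with $p=\Phi_z$ gives an admissible pair $(h,\Phi_z)$
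with data $(a,b)$. By \eqref{adm}, the restriction of $\dn(h+\Phi_z)$ to
$\Sigma$ is the $L^2$ function $f=2\dn\Phi_z+\lambda(\Phi_z-h)$. Therefore
\[
\tilde a=2\alpha^{-1}(\Phi_z-h)\one_\Gamma-\dn(h+\Phi_z)+f\one_\Sigma
\]
belongs to $\tilde H^{-1/2}(\Gamma)$ and restricts to $a$ on $\Gamma$.
Lemma~\ref{lem:dense} provides $g_n$ such that
$(\dn+\lambda)w_{g_n}\to\tilde a$ in $H^{-1/2}(\partial D)$ and $w_{g_n}\to b$
in $H^{1/2}(\Sigma)$. Then $N(g_n)$ is bounded. By \eqref{pair}, the data of the
admissible pairs $(u_{g_n}|_D-h,\,p_{g_n}-\Phi_z)$ tend to zero.
Lemma~\ref{lem:est} gives $p_{g_n}\to\Phi_z$ in $H^1(B\setminus\overline D)$,
and \eqref{ffe} follows.

(ii) Let $e$ be an eigenfunction and put
$e_\Sigma=\one_\Sigma e\in\tilde H^{1/2}(\Sigma)$. The functional
$\ell(\cdot,e)$ on $H^{1/2}(\Gamma)$ is represented by some
$\rho\in\tilde H^{-1/2}(\Gamma)$. Since $\cB$ is symmetric, $\cB(\cdot,e)=0$.
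Taking $\varphi=e$ in \eqref{weak}, we obtain
\begin{equation}\label{compat}
(\rho,p_g)+\big((\dn+\lambda)p_g,e_\Sigma\big)=0\qquad\text{for all }g .
\end{equation}
Suppose that \eqref{ffe} holds and $N(g_n)$ is bounded along a subsequence. By
Lemma~\ref{lem:est} we may pass to the limit in \eqref{compat}. This gives
$Q(z)=0$, where
\[
Q=\SL(\rho+\lambda e_\Sigma)+\DL\,e_\Sigma .
\]
Let $Z=\{z\in D:Q(z)=0\}$. Since $Q$ is real analytic in $D$, the set $Z$ is
nowhere dense unless $Q$ vanishes throughout $D$. In that case the jump
relations give $Q^+=e_\Sigma$ and $(\dn+\lambda)Q^+=-\rho$. These vanish on
$\Gamma$ and on $\Sigma$, respectively, so $Q=0$ in $D^e$ by uniqueness for
\eqref{mixed}. Thus $e=0$ on $\Sigma$, and $\dn e=-\lambda e=0$ there as well.
The extension of $e$ by zero across $\Sigma$ then solves the Helmholtz equation,
so $e=0$ by analyticity. This is a contradiction.
\end{proof}

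\subsection{The effect of the edge condition}

The restriction $s<1$ in part (i) cannot be removed.

\begin{theorem}\label{thm:edge}
For every $\lambda$ with $\Im\lambda\ge0$ and every $z\in D$, each sequence
satisfying \eqref{ffe} has $\|v_{g_n}\|_{H^1(D)}\to\infty$. In particular,
assertion {\rm(A)} is false.
\end{theorem}

\begin{proof}
Otherwise, pass to a subsequence with $\|v_{g_n}\|_{H^1(D)}$ bounded, and write
$h_n=u_{g_n}|_D$, $p_n=p_{g_n}$ and $w_n=w_{g_n}$. By \eqref{upper}, $N(g_n)$ is
bounded and $w_n$ is bounded in $H^{1/2}(\partial D)$. By Lemma~\ref{lem:est},
$(h_n,p_n)$ is bounded in $X$ and $p_n\rightharpoonup\Phi_z$. Since $w_n=0$ on
$\Gamma$ and $w_n=h_n-p_n$ on $\Sigma$,
\[
2\,\one_\Gamma\,p_n=\one_\Gamma\,(h_n+p_n)+(p_n-h_n+w_n)
\qquad\text{on }\partial D .
\]
Both terms on the right are bounded in $H^{1/2}(\partial D)$, the first because
$h_n+p_n$ is bounded in $H^1_0(\Gamma)$. Hence
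$\one_\Gamma\Phi_z\in H^{1/2}(\partial D)$.

The function $\Phi_z$ is smooth near $\partial D$ and has no zeros. (For $m=2$
this is because the Bessel functions $J_0$ and $Y_0$ have a nonvanishing
Wronskian.) Dividing by $\Phi_z$, we find $\one_\Gamma\in H^{1/2}(\partial D)$.
But the square of the $H^{1/2}$ seminorm of $\one_\Gamma$ is
\[
2\int_\Gamma\int_\Sigma\frac{ds(y)\,ds(x)}{|x-y|^{m}}
\ \ge\ c\int_\Gamma\frac{ds(x)}{\operatorname{dist}(x,\partial\Gamma)}=\infty .
\qedhere
\]
\end{proof}

\begin{remark}
The step that fails in \cite{CLMZ} is the use of its Lemma 5.3. There an
interior field that vanishes on $\partial\Gamma$ is paired with the exterior
field $\Phi_z$, which does not. The pair is then treated as if it came from an
incident field in $V(D)$, although it violates the edge condition.
\end{remark}

\begin{remark}\label{rem:source}
One can keep the $H^1(D)$ norm by changing the source instead. Let $\Psi_z$
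solve \eqref{mixed} with $\xi=0$ and $\eta=(\dn+\lambda)\Phi_z$, and put its far
field pattern in \eqref{ffe}. Then Theorem~\ref{thm:main} holds with
$\|v_{g_n}\|_{H^1(D)}$ in place of $N(g_n)$. In (i) we still have
$f\in L^2(\Sigma)$, and now $b\in\tilde H^{1/2}(\Sigma)$ by (S1). So the first
assertion of Lemma~\ref{lem:dense} applies, and \eqref{rep} bounds $v_{g_n}$ in
$H^1(D)$. In (ii) we have $(\rho,\Psi_z)=0$, and the same argument applies with
$\rho$ omitted from $Q$.
\end{remark}

\section{Conclusion}

The eigenvalues of \cite{CLMZ} are determined by the far field data through the
modified far field equation proposed there, for all coefficients allowed by the
model and with no further invertibility assumption. The proof needs only the
well-posedness of the screen problem, a density lemma and the Fredholm
alternative. The norm of $V(D)$ cannot serve as the indicator, since it blows up
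for every $\lambda$. The norm $N(g)$ can, and the resulting bound on the
Herglotz functions is optimal in the scale $H^s(D)$. We have not addressed
whether the $H^s(D)$ norms with $s<1$ themselves blow up at an eigenvalue.

\end{document}
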